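\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage[linktocpage]{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\bR}{\mathbb R}
\newcommand{\bT}{\mathbb T}
\newcommand{\bu}{\mathbf u}
\newcommand{\bH}{\mathbf H}
\newcommand{\X}{\mathcal X}
\newcommand{\M}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Laminar drag for MHD flows]{MHD flows along non-slip walls of arbitrary shape:
laminar drag and global stability at all Reynolds numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

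\begin{abstract}
We consider the two-dimensional viscous, resistive MHD equations in a periodic channel whose
walls are non-slip, perfectly conducting and of arbitrary shape. Suppose that the ratio of the
flow rate to the magnetic flux is below a threshold which depends only on the magnetic Prandtl
number. We prove that the mean drag of every solution lies between the Stokes drag and an
absolute constant times the Stokes drag, whatever the Reynolds number, the initial data and the
roughness of the walls. In particular, the mean dissipation is of the order of the viscosity.
Below a second threshold, which depends on the channel but not on the Reynolds number, there is
exactly one steady flow, and it attracts all solutions exponentially. As the viscosity and
resistivity vanish, this flow converges in $H^1$, with a rate, to an ideal equilibrium that
satisfies the non-slip condition.
\end{abstract}

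\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction and Main Results}

A magnetic field tangent to a wall is known to stabilize the boundary layer of a conducting
fluid for a short time. Here we ask whether it can prevent wall turbulence altogether. Let
$\bT_L=\bR/L\mathbb Z$. By a \emph{channel} we mean the region $\Omega\subset\bT_L\times\bR$
between two disjoint smooth simple closed curves, $\Gamma_0$ below and $\Gamma_1$ above, each
winding once around the cylinder. The walls need not be graphs, so cavities, baffles and narrow
throats are allowed. In $\Omega$ we study the incompressible MHD system
\begin{equation}\label{mhd}
\begin{cases}
\p_t\bu+(\bu\cdot\nabla)\bu-(\bH\cdot\nabla)\bH+\nabla p=\mu\ep\Delta\bu+L^{-1}\Pi(t)\,\mathbf e_1,\\
\p_t\bH+(\bu\cdot\nabla)\bH-(\bH\cdot\nabla)\bu=\kappa\ep\Delta\bH,\\
\nabla\cdot\bu=\nabla\cdot\bH=0
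\end{cases}
\end{equation}
for the velocity $\bu=(u_1,u_2)$, the magnetic field $\bH=(h_1,h_2)$ and the periodic part $p$
of the total pressure. The constants $\mu,\kappa,\ep$ are positive. The pressure drop $\Pi$
over one period measures the drag of the walls. The walls are non-slip and perfectly conducting:
\begin{equation}\label{bc}
\bu=\mathbf 0,\qquad \bH\cdot\mathbf n=0,\qquad \curl\bH=0\qquad\mbox{on }\p\Omega.
\end{equation}
The flow rate and the magnetic flux through a cross-section are
\[
Q=\frac1L\int_\Omega u_1,\qquad \Phi=\frac1L\int_\Omega h_1 .
\]
The flux $\Phi$ is conserved, and we assume $\Phi>0$. The flow is driven in one of the two usual
ways: either $Q$ is a given constant and $\Pi(t)$ is unknown, or $\Pi$ is a given constant and
$Q(t)$ is unknown. In both cases the classical theory \cite{DL,ST} gives a unique global solution
for all data of finite energy, smooth for $t>0$. (If $Q$ is given, one first subtracts a fixed
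solenoidal field with this flow rate.) Since we are concerned with large times, a \emph{solution}
will always be smooth on $[0,\infty)\times\overline\Omega$.

Write $\|\cdot\|$ for the norm of $L^2(\Omega)$, and set
\[
D(t)=\mu\ep\|\nabla\bu\|^2+\kappa\ep\|\curl\bH\|^2,\qquad
\langle\,\cdot\,\rangle_T=\frac1T\int_0^T\cdot\;dt,\qquad
\sigma=\frac{\sqrt{\mu\kappa}}{\mu+\kappa}.
\]
The \emph{Stokes resistance} of the channel is
\[
K=\min\Big\{\|\nabla\mathbf v\|^2:\ \mathbf v\in H_0^1(\Omega),\ \nabla\cdot\mathbf v=0,\
\frac1L\int_\Omega v_1=1\Big\}.
\]
Thus the creeping flow, with neither inertia nor Lorentz force, has $\Pi=\mu\ep KQ$ and
$D=\mu\ep KQ^2$. Our first result says that, up to an absolute constant, this linear law
persists at all Reynolds numbers.

\begin{thm}\label{Th1}
There are absolute constants $c_0,C_0>0$ such that the following holds for every channel, all
$\mu,\kappa,\ep,\Phi>0$, and every solution of \eqref{mhd}--\eqref{bc}.

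{\rm i)} If $Q$ is constant and $|Q|\le c_0\sigma\Phi$, then
\begin{equation}\label{drag}
\mu\ep KQ^2\le\liminf_{T\to\infty}\langle D\rangle_T\le\limsup_{T\to\infty}\langle D\rangle_T
\le C_0\,\mu\ep KQ^2,
\end{equation}
and the same is true with $Q\langle\Pi\rangle_T$ in place of $\langle D\rangle_T$.

{\rm ii)} If $\Pi>0$ is constant, of any size, and $Q_S=\Pi/(\mu\ep K)$, then
\begin{equation}\label{rate}
C_0^{-1}\min\{Q_S,\sigma\Phi\}\le\liminf_{T\to\infty}\langle Q\rangle_T
\le\limsup_{T\to\infty}\langle Q\rangle_T\le Q_S .
\end{equation}
\end{thm}

The substitution $(\bu,\bH)(t)\mapsto\Phi^{-1}(\bu,\bH)(t/\Phi)$ changes $(\ep,Q,\Pi,\Phi)$ into
$(\ep/\Phi,Q/\Phi,\Pi/\Phi^2,1)$ and leaves Theorem \ref{Th1} invariant. From now on we therefore
take $\Phi=1$. Our second result describes the large time dynamics and its high Reynolds number
limit in a fixed channel.

\begin{thm}\label{Th2}
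Fix $\Omega,\mu,\kappa$. There are $Q_0,c,C>0$ such that the following holds for every prescribed
flow rate $|Q|\le Q_0$ and every $\ep>0$.

{\rm i)} Problem \eqref{mhd}--\eqref{bc} has exactly one steady solution $(\bu^\ep,\bH^\ep)$. For
every solution $(\bu,\bH)$ there is $t_0\ge0$ such that
\begin{equation}\label{decay}
\|(\bu,\bH)(t)-(\bu^\ep,\bH^\ep)\|\le2e^{-c\ep(t-t_0)}\|(\bu,\bH)(t_0)-(\bu^\ep,\bH^\ep)\|,
\qquad t\ge t_0 .
\end{equation}

{\rm ii)} There is a steady solution $(\bu^0,\bH^0)\in C^3(\overline\Omega)$ of the unforced ideal
MHD equations, independent of $\ep$ and satisfying all the conditions \eqref{bc}, such that
\begin{equation}\label{conv}
\|(\bu^\ep,\bH^\ep)-(\bu^0,\bH^0)\|_{H^1(\Omega)}\le C\ep^{3/4}.
\end{equation}
\end{thm}

\begin{rem}
The constants in Theorem \ref{Th1} do not depend on the period, the width, or any norm of the
walls, so the channel may vary with $\ep$. For example, if $\Omega$ contains a horizontal strip of
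width $d$, the parabolic profile in that strip gives $K\le12L/d^3$. The mean dissipation per unit
length is then at most $12C_0\mu\ep Q^2/d^3$, however rough the walls are. Part ii) says that, in a
fixed channel, an arbitrarily weak pressure drop sustains a flow rate of order at least
$\sigma\Phi$ once $\ep$ is small enough.
\end{rem}

\begin{rem}
The time $t_0$ is given by Lemma \ref{lem_max}. It is zero if the initial magnetic potential takes
values in $[-1,2]$, a condition that does not restrict the energy. The flow $(\bu^0,\bH^0)$ is
constructed in Proposition \ref{prop_ideal}. By \eqref{conv}, the final state carries no Prandtl
layer of order one.
\end{rem}

\begin{rem}
We have not tried to optimize the thresholds, and we claim no laminar law above them. The theorems
concern large times. They do not settle the inviscid limit on a fixed time interval for general
data, or the global regularity of the boundary layer equations.
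\end{rem}

Let us place these results in context. For the Navier--Stokes equations with non-slip walls, the
inviscid limit is equivalent to the vanishing of the dissipation near the boundary \cite{Kato},
and it is open in general. For long time averages in a flat channel, the background method of
Doering and Constantin \cite{DC,CD} bounds the dissipation by a multiple of $|Q|^3$, which does not
tend to zero with the viscosity. For rough walls the method meets a further obstruction
\cite{Ker}. A bound like \eqref{drag} is not expected without the magnetic field. In
two-dimensional experiments the friction factor behaves like $Re^{-1/2}$ for smooth walls
\cite{Tran} and becomes independent of $Re$ for rough walls \cite{Vil}, whereas the laminar value
is $Re^{-1}$. Plane Poiseuille flow is linearly unstable to long waves at large Reynolds numbers
\cite{GGN}. Non-quadratic Lyapunov functionals have enlarged the known range of global stability of
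shear flows, but only to bounded Reynolds numbers \cite{FGC,IAF}.

For conducting fluids, the stabilizing role of a field parallel to the walls was studied at the
linear level by Stuart \cite{Stu}. Our starting point is the work of Liu, Xie and Yang. Under the
boundary conditions \eqref{bc}, they proved that a non-degenerate tangential field makes the MHD
boundary layer equations well-posed in Sobolev spaces \cite{LXY1}, and they justified the Prandtl
expansion \cite{LXY2}; see also the linear analysis in \cite{GP}. These theorems hold for a flat
wall and a short time. Conditional criteria of Kato type were obtained recently in \cite{NTT}.
Nonlinear stability results such as \cite{Dol,WYZ} treat Couette flow and perturbations that
shrink with the viscosity. The background method was applied to MHD shear flows in \cite{PADM}.
The selection of steady MHD flows in a disk is studied in \cite{GLZ}. We know of no earlier bound
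of laminar order for all solutions of \eqref{mhd}--\eqref{bc} that is uniform in the Reynolds
number and in the walls.

We now describe the proofs. Let $\psi$ be the magnetic potential. The weighted cross helicities
$\int f(\psi)\,\bu\cdot\bH$ are classical invariants of ideal MHD, and they underlie the
energy--Casimir method \cite{MH,HMRW}. If $f$ vanishes at the wall values of $\psi$, such a
quantity feels neither the wall friction nor the nonlinear terms, while the pressure drop feeds it
at exactly the rate $\Pi\int f$. It must therefore be removed by diffusion. The difficulty is that
its dissipation contains a cubic term. To control that term we use the maximum principle for $\psi$,
which is an advected and diffused scalar as in Zeldovich's antidynamo theorem \cite{Zel}. The
main point is Lemma \ref{lem_key}: by Beurling's estimate, the middle level lines of $\psi$ cannot
approach a wall of any shape without Ohmic dissipation. This gives Theorem \ref{Th1}. A link
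between cross helicity and momentum transport also appears, within a weak turbulence closure, in
\cite{HDKR}.

For Theorem \ref{Th2} we use a relative energy--Casimir functional. Its natural unknown is the
stream function minus a function of $\psi$, a nonlinear counterpart of the good unknowns of
\cite{LXY1,LXY2}. Between curved walls the viscous steady state need not be an ideal equilibrium.
The resulting error competes with a dissipation of size $\ep$, while \eqref{conv} only bounds it by
$\ep^{3/4}$. We close this gap by choosing Casimirs that depend on $\ep$, and by measuring the rest
of the error in weaker norms.

Section \ref{S2} contains a reformulation of the problem. Section \ref{S3} gives the a priori
estimates and the proof of Theorem \ref{Th1}. Steady solutions and their limit are constructed in
Section \ref{S4}, and their global stability is proved in Section \ref{S5}. The Appendix contains
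the proof of some inequalities.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{S2}

Integrals without a domain are taken over $\Omega$. Let $\nabla^\perp=(\p_y,-\p_x)$ and
$\{a,b\}=\nabla^\perp a\cdot\nabla b=-\{b,a\}$. We will often use that
\begin{equation}\label{ibp}
\int a\{b,c\}=-\int c\{b,a\}\qquad\mbox{if }a|_{\p\Omega}=0 .
\end{equation}
Write $\bu=\nabla^\perp\phi$, $\bH=\nabla^\perp\psi$, $\omega=\Delta\phi$ and $j=\Delta\psi$, with
\begin{equation}\label{bc2}
\phi=iQ,\qquad\nabla\phi=\mathbf0,\qquad\psi=i\qquad\mbox{on }\Gamma_i,\quad i=0,1 .
\end{equation}
Note that $\|\nabla\bu\|=\|\omega\|$. With a new periodic pressure $p_1$, the problem reads
\begin{equation}\label{eq1}
\p_t\bu-\omega\nabla\phi+j\nabla\psi+\nabla p_1=\mu\ep\nabla^\perp\omega+L^{-1}\Pi\,\mathbf e_1,
\qquad\p_t\psi+\{\phi,\psi\}=\kappa\ep j .
\end{equation}
Every curl free field in $\Omega$ is a periodic gradient plus a multiple of $\mathbf e_1$. Hence,
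when $Q$ is prescribed, the first equation is equivalent to
\begin{equation}\label{eq2}
\p_t\omega+\{\phi,\omega\}-\{\psi,j\}=\mu\ep\Delta\omega .
\end{equation}
Let $\psi_h$ be the harmonic function equal to $i$ on $\Gamma_i$. Let $\nabla^\perp\phi_S$ be the
minimizer in the definition of $K$. Then $\phi_S$ is smooth and biharmonic, it satisfies
\eqref{bc2} with $Q=1$, and $\|\nabla^2\phi_S\|^2=K$.

\begin{lem}\label{lem_max}
For every solution there is $t_0\ge0$ such that $-1\le\psi(t)\le2$ for $t\ge t_0$. If these bounds
hold at $t=0$, then one can take $t_0=0$.
\end{lem}

\begin{proof}
The second statement is the maximum principle. Let $\theta=(\psi-1)_+$ or $\theta=(-\psi)_+$. For
$r\ge1$ we have $\frac d{dt}\|\theta^r\|^2\le-2\kappa\ep\|\nabla\theta^r\|^2$. Thus $\|\theta(t)\|$
decays exponentially. For $r\ge2$, Nash's inequality $\|h\|^2\le C_\Omega\|\nabla h\|\|h\|_{L^1}$
on $H_0^1(\Omega)$ gives
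\[
\|\theta(t+s)\|_{L^{2r}}\le\big(C'_\Omega/(\kappa\ep s)\big)^{1/(2r)}\|\theta(t)\|_{L^r}.
\]
Iterating with $r=2^n$ and $s=2^{-n}/(\kappa\ep)$, $n\ge1$, we get
$\|\theta(t+1/(\kappa\ep))\|_{L^\infty}\le C''_\Omega\|\theta(t)\|\to0$.
\end{proof}

The rest of this section is needed only for Theorem \ref{Th2}. Here, and in Sections \ref{S4} and
\ref{S5}, $Q$ is prescribed, and the constants $c,C$ may depend on $\Omega,\mu,\kappa$ but not on
$\ep$ or $Q$.

We call $z=(\phi,\psi)\in H^2\times H^2$ \emph{admissible} if it satisfies \eqref{bc2} and
$-1\le\psi\le2$. Let $\X=H_0^2(\Omega)\times L^2(\Omega)$. For $V=(\alpha,\beta)$ and
$W=(\chi,\zeta)$ in $\X$, and any $z\in H^2\times H^2$, put
\begin{gather*}
|W|_n=\|\chi\|_{H^n}+\|\zeta\|_{H^{n-2}},\qquad n=0,1,2,\\
\Lambda(V,W;z)=\int\big(\omega\{\alpha,\chi\}+\beta\{\chi,\psi\}-\zeta\{\alpha,\psi\}\big),
\qquad S(V;z)=\int\big(\mu\,\omega\Delta\alpha+\kappa j\beta\big).
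\end{gather*}
Both forms are linear in each argument, and $\Lambda(V,W;z)=-\Lambda(W,V;z)$. For functions $F,g$
of one variable, let
\begin{gather*}
N_{F,g}[z]=\big(F(\psi),\,F'(\psi)\omega+g(\psi)\big),\qquad
A_{F,g}[z]=(\phi,j)-N_{F,g}[z],\\
\eta(F,g)=\|F'\|_{C^2(\bR)}+\|g\|_{C^1(\bR)}.
\end{gather*}
We call $(F,g)$ a \emph{profile} if $\eta(F,g)<\infty$, $F(0)=0$, $F(1)=Q$ and $F'(0)=F'(1)=0$. In
that case $A_{F,g}[z]\in\X$ for admissible $z$. If $A_{F,g}[z]=(a,b)$, then
\[
\{\phi,\psi\}=\{a,\psi\},\qquad\{\phi,\omega\}-\{\psi,j\}=\{a,\omega\}+\{b,\psi\}.
\]
By \eqref{ibp}, every solution therefore satisfies, for every profile,
\begin{equation}\label{weak}
\int(\alpha\,\p_t\omega+\beta\,\p_t\psi)=-\Lambda(V,A_{F,g}[z];z)+\ep S(V;z),
\qquad V=(\alpha,\beta)\in\X .
\end{equation}
The following inequalities are proved in the Appendix.

\begin{lem}\label{lem_ineq}
{\rm i)} For $W\in\X$ we have $|W|_1^2\le C|W|_0|W|_2$.

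{\rm ii)} For $V\in\X$, $W=(\chi,\zeta)\in\X$, $z\in H^2\times H^2$ and $0<\ell\le1$,
\begin{align}
|\Lambda(V,W;z)|&\le C\big(\|\nabla\chi\|_{L^4}+\|\zeta\|\big)|V|_2\|z\|_{H^2}
\le C|W|_2|V|_2\|z\|_{H^2},\label{tri1}\\
|\Lambda(V,W;z)|&\le C\ell^{-1/10}\big(|W|_1+\ell|W|_2\big)|V|_2\|z\|_{H^2}.\label{tri2}
\end{align}

{\rm iii)} Let $z,\bar z$ be admissible with $\|\bar z\|_{H^2}\le M_0$. Let $\eta(F,g)<\infty$ and
$F'(0)=F'(1)=0$. Then $N_{F,g}[z]-N_{F,g}[\bar z]\in\X$, and
\begin{equation}\label{lip}
|N_{F,g}[z]-N_{F,g}[\bar z]|_2\le C(M_0)\,\eta(F,g)\,\|z-\bar z\|_{H^2}.
\end{equation}
\end{lem}

It is essential that \eqref{lip} requires no bound on $\|z\|_{H^2}$. Let $z,\bar z$ be as in iii),
let $(F,g)$ be a profile, and put
\[
\tilde z=(\tilde\phi,\tilde\psi)=z-\bar z,\qquad X=A_{F,g}[z]-A_{F,g}[\bar z].
\]
Since $\tilde z$ vanishes on $\p\Omega$, elliptic regularity gives
$S((\tilde\phi,\tilde j);\tilde z)=\mu\|\tilde\omega\|^2+\kappa\|\tilde j\|^2\ge2c_1\|\tilde z\|_{H^2}^2$
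for some $c_1>0$. By \eqref{lip}, there is $\eta_0=\eta_0(\Omega,\mu,\kappa,M_0)>0$ such that
\begin{equation}\label{coer}
|X|_2\le C\|\tilde z\|_{H^2},\qquad S(X;\tilde z)\ge c_1\|\tilde z\|_{H^2}^2
\qquad\mbox{if }\eta(F,g)\le\eta_0 .
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A priori estimates}\label{S3}

Throughout this section, $C$ denotes an \emph{absolute} constant.

\subsection{An inequality that is uniform in the channel}

We use the following form of Beurling's projection theorem \cite[Chapter III, Section 9]{GM}. Let
$Y$ be a compact subset of the closed disk $\overline{B_R(\xi)}$, not containing $\xi$, that meets
every circle of center $\xi$ and radius in $[d,R]$. Let $h$ be subharmonic in the component of
$B_R(\xi)\setminus Y$ containing $\xi$, and continuous on its closure. If $h\le1$ there and $h\le0$
on $Y$, then
\begin{equation}\label{beur}
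h(\xi)\le\tfrac4\pi\sqrt{d/R}.
\end{equation}

\begin{lem}\label{lem_key}
Let $\Omega$ be any channel. Let $\psi\in C^\infty(\overline\Omega)$ satisfy $\psi=i$ on $\Gamma_i$
and $-1\le\psi\le2$. Then
\begin{equation}\label{key}
\int_{\{1/4\le\psi\le3/4\}}|\nabla\psi|^4\le C\big(\|\Delta\psi\|^2+K\big).
\end{equation}
\end{lem}

\begin{proof}
Lift $\Omega$ and all functions periodically to $\bR^2$. Each wall becomes a connected unbounded
curve, still denoted by $\Gamma_i$. Extend $j=\Delta\psi$ by zero, and extend $\phi_S$ by its
boundary values to a $C^{1,1}$ function. For $\xi\in\Omega$ let
\[
d_i(\xi)=\dist(\xi,\Gamma_i),\qquad w(\xi)=\max\{d_0(\xi),d_1(\xi)\}.
\]
Let $\M$ be the centered Hardy--Littlewood maximal operator of $\bR^2$. For periodic $h$,
\begin{equation}\label{HL}
\|\M h\|_{L^2(\bT_L\times\bR)}\le C\|h\|_{L^2(\bT_L\times\bR)}.
\end{equation}
To see this, restrict the radii to be at most $\rho$, apply the maximal theorem in $\bR^2$ to
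$h\mathbf1_{\{|x|<n\}}$, divide by $\sqrt n$, and let first $n$ and then $\rho$ tend to infinity.

\emph{Step 1. The local width $w$ is controlled by $K$.} If $w(\xi)<r<2w(\xi)$, the circle
$\p B_r(\xi)$ meets both walls. On this circle $\nabla\phi_S$ vanishes somewhere, and $\phi_S$ takes
both values $0$ and $1$. Integrating twice along the circle, we find for almost every such $r$ that
\[
1\le\pi r\int_{\p B_r(\xi)}|\nabla^2\phi_S|\,dl .
\]
Hence $\int_{B_{2w(\xi)}(\xi)}|\nabla^2\phi_S|\ge\pi^{-1}\log2$, so that
$w^{-2}\le C\M(\nabla^2\phi_S)$. By \eqref{HL},
\begin{equation}\label{width}
\int_\Omega w^{-4}\le CK .
\end{equation}

\emph{Step 2. The middle level lines stay away from the walls.} Fix $\xi$ with
$\frac14\le\psi(\xi)\le\frac34$, and define $R\le w(\xi)$ by
\[
R^{-2}=2\M j(\xi)+w(\xi)^{-2}.
\]
We claim that $\min\{d_0(\xi),d_1(\xi)\}\ge R/500$. By the symmetry $\psi\mapsto1-\psi$ we may
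assume $d_0\le d_1$. We may also assume $d_0<R$. The disk $B_R(\xi)$ does not meet $\Gamma_1$, so
the component $U$ of $B_R(\xi)\setminus\Gamma_0$ containing $\xi$ lies in the channel. Let $v\ge0$
solve $-\Delta v=|j|$ in $B_R(\xi)$ with $v=0$ on $\p B_R(\xi)$. Since the kernel below is radially
decreasing,
\[
v(\xi)=\frac1{2\pi}\int_{B_R(\xi)}\log\frac R{|\xi-\xi'|}\,|j(\xi')|\,d\xi'
\le\frac{R^2}4\M j(\xi)\le\frac18 .
\]
The function $(\psi-v)/2$ is subharmonic in $U$, at most $1$, and nonpositive on $\Gamma_0$. Thus
\eqref{beur} yields $\frac1{16}\le\frac4\pi\sqrt{d_0/R}$, which proves the claim.

\emph{Step 3.} Let $r=R/500$. Green's representation in the disk $B_r(\xi)$, which lies in the
channel, gives
\[
|\nabla\psi(\xi)|\le\frac Cr\|\psi\|_{L^\infty}+C\int_{B_r(\xi)}\frac{|j(\xi')|}{|\xi-\xi'|}\,d\xi'
\le\frac Cr+Cr\M j(\xi)\le\frac CR .
\]
Therefore $|\nabla\psi|^2\le C(\M j+w^{-2})$ on $\{\frac14\le\psi\le\frac34\}$. Now \eqref{key}
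follows from \eqref{HL} and \eqref{width}.
\end{proof}

In the whole space, pointwise bounds like the one in Step 3 go back to Maz'ya and Shaposhnikova
\cite{MS}. Steps 1 and 2 are what remove the dependence on the boundary.

\subsection{Energy and weighted cross helicity}

Fix once and for all a smooth function $F$ with $F=0$ on $(-\infty,\frac14]$ and $F=1$ on
$[\frac34,\infty)$, and let $f=F'$. Set
\[
E=\frac12\int\big(|\bu|^2+|\bH|^2\big),\qquad\cC=\int f(\psi)\,\bu\cdot\bH .
\]

\begin{prop}\label{prop_apriori}
There are absolute constants $c_0,C_1>0$ with the following property. For every solution, every
constant $q$ with $|q|\le c_0\sigma$, and all $t\ge t_0$, we have $|q\,\cC|\le E/2$ and
\begin{equation}\label{apriori}
\frac d{dt}(E-q\,\cC)+\frac12D\le\Pi\,(Q-q)+C_1\mu\ep Kq^2 .
\end{equation}
\end{prop}

\begin{proof}
The first assertion follows from $|\cC|\le\|f\|_{L^\infty}E$ and $\sigma\le\frac12$. Multiplying the
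two equations \eqref{eq1} by $\bu$ and $-j$ gives
\begin{equation}\label{energy}
\frac{dE}{dt}+D=\Pi Q,\qquad D=\ep\big(\mu\|\omega\|^2+\kappa\|j\|^2\big).
\end{equation}
The field $\mathbf v=f(\psi)\bH=\nabla^\perp F(\psi)$ is solenoidal and orthogonal to $\nabla\psi$.
It vanishes near $\p\Omega$, and $\int v_1=L$. Hence \eqref{eq1} gives
\begin{align*}
\int\p_t\bu\cdot\mathbf v&=\Pi+\int\omega f(\psi)\{\psi,\phi\}-\mu\ep\int\omega\,\Delta F(\psi),\\
\int\bu\cdot\p_t\mathbf v&=-\int\omega f(\psi)\,\p_t\psi
=\int\omega f(\psi)\{\phi,\psi\}-\kappa\ep\int\omega f(\psi)j .
\end{align*}
The brackets cancel in the sum, and we obtain
\begin{equation}\label{cross}
\frac{d\,\cC}{dt}=\Pi-\ep I,\qquad
I=\int\omega\Big((\mu+\kappa)f(\psi)j+\mu f'(\psi)|\nabla\psi|^2\Big).
\end{equation}
For $t\ge t_0$, Lemmas \ref{lem_max} and \ref{lem_key} show that
$|I|\le C\|\omega\|\big((\mu+\kappa)\|j\|+\mu\sqrt K\big)$. Since
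$|q|(\mu+\kappa)\le c_0\sqrt{\mu\kappa}$, for small $c_0$ we get
\[
|qI|\le Cc_0\sqrt{\mu\kappa}\,\|\omega\|\|j\|+C|q|\mu\sqrt K\|\omega\|
\le\frac12\big(\mu\|\omega\|^2+\kappa\|j\|^2\big)+C_1\mu Kq^2 .
\]
Subtracting $q$ times \eqref{cross} from \eqref{energy} gives \eqref{apriori}.
\end{proof}

\subsection{Proof of Theorem \ref{Th1}}

By the definition of $K$, we have $D\ge\mu\ep KQ^2$ at every time. This is the lower bound in
\eqref{drag}. In case i), take $q=Q$ in \eqref{apriori}. The pressure drop disappears, and
\[
\int_{t_0}^TD\,dt\le3E(t_0)+2C_1\mu\ep KQ^2(T-t_0),
\]
which gives the upper bound. Moreover, by Poincar\'e's inequality, $D$ dominates a positive multiple
of $E-\frac12\|\nabla\psi_h\|^2$. Thus \eqref{apriori} also shows that $E$ is bounded in time. By
\eqref{energy}, $Q\langle\Pi\rangle_T-\langle D\rangle_T\to0$ as $T\to\infty$.

In case ii), \eqref{energy} and Jensen's inequality give
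$\mu\ep K\langle Q\rangle_T^2\le\Pi\langle Q\rangle_T+E(0)/T$. This yields the upper bound in
\eqref{rate}. Since $E-q\,\cC\ge0$, averaging \eqref{apriori} in time gives
\[
\liminf_{T\to\infty}\langle Q\rangle_T\ge q-C_1q^2/Q_S .
\]
For $q=\min\{c_0\sigma,Q_S/(2C_1)\}$ the right-hand side is at least $q/2$. This proves the theorem
with $C_0=\max\{4C_1,2/c_0\}$. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Steady solutions and their high Reynolds number limit}\label{S4}

From now on $|Q|\le Q_0\le c_0\sigma$. The number $Q_0$ will be decreased finitely many times,
always independently of $\ep$.

\subsection{Existence}

A steady solution satisfies $0\le\psi\le1$ by the maximum principle, so it is admissible. By
\eqref{drag} and elliptic regularity,
\begin{equation}\label{H2}
\|\phi\|_{H^2}+\|\psi-\psi_h\|_{H^2}\le C|Q|,\qquad\mbox{uniformly in }\ep>0 .
\end{equation}
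For $\hat z\in H_0^2\times(H^2\cap H_0^1)$, put $(\phi,\psi)=(Q\phi_S,\psi_h)+\hat z$. Let
$\mathcal T\hat z=(\phi_1,\psi_1)$ be the solution, in the same space, of
\[
\mu\ep\Delta^2\phi_1=\{\phi,\Delta\phi\}-\{\psi,\Delta\psi\},\qquad
\kappa\ep\Delta\psi_1=\{\phi,\psi\}.
\]
The first right-hand side is a sum of second derivatives of quadratic expressions in $\nabla\phi$
and $\nabla\psi$. Thus the right-hand sides depend continuously, in $H^{-2}\times L^2$, on
$\hat z\in W^{1,4}$, and $\mathcal T$ is continuous and compact. If $\hat z=s\mathcal T\hat z$ with
$0<s\le1$, then $(\phi,\psi)$ is smooth by elliptic bootstrapping, and it is a steady solution with
$\ep$ replaced by $\ep/s$. So it obeys \eqref{H2}. Schaefer's fixed point theorem now provides a
steady solution for every $\ep>0$. We fix one and call it $z^\ep=(\phi^\ep,\psi^\ep)$.

\subsection{The limit flow}

If $A_{F,g}[z]=0$, then $\{\phi,\psi\}=0$ and $-\omega\nabla\phi+j\nabla\psi=g(\psi)\nabla\psi$ is a
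gradient. Hence $z$ is a steady solution of unforced ideal MHD. The functions $F$ and $g$ will be
determined by averaging the diffusion terms over the field lines, in the spirit of Batchelor
\cite{Bat} and of Grad and Hogan \cite{GH}.

Let $\vartheta$ be the harmonic conjugate of $\psi_h$, taken modulo its period. Then
$(\vartheta,\psi_h)$ is the conformal map of $\overline\Omega$ onto a flat cylinder, and it is a
smooth diffeomorphism up to the boundary. Let
\[
\mathcal B_r=\big\{\psi\in C^{4,1/2}(\overline\Omega):\ \psi=\psi_h\mbox{ on }\p\Omega,\
\|\psi-\psi_h\|_{C^{4,1/2}}\le r\big\}.
\]
For small $r$ and $\psi\in\mathcal B_r$, the map $(\vartheta,\psi)$ is a $C^{4,1/2}$ diffeomorphism
onto the same cylinder, with uniform bounds. For $0\le s\le1$ define
\[
[h](s)=\int_{\{\psi=s\}}\frac{h\,dl}{|\nabla\psi|}
=\int_{\{\psi=s\}}\frac{h\,d\vartheta}{|\{\vartheta,\psi\}|}.
\]
Then $\int k(\psi)h=\int_0^1k\,[h]\,ds$ and $\|[h]\|_{C^{2,1/2}}\le C\|h\|_{C^{2,1/2}}$. With
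$m_0=[|\nabla\psi|^4]$, $m_1=[j|\nabla\psi|^2]$ and $m_2=[j^2]$, let
\[
\mathfrak a_\psi(f,k)=\int_0^1\Big(\mu(m_0f'+m_1f)k'+(\mu+\kappa)(m_1f'+m_2f)k\Big)ds .
\]

\begin{prop}\label{prop_ideal}
For small $Q_0$ there are a profile $(F^0,g^0)$ and an admissible
$z^0=(\phi^0,\psi^0)\in C^{4,1/2}(\overline\Omega)$ such that
\begin{equation}\label{select}
A_{F^0,g^0}[z^0]=0,\qquad[j^0]\equiv0,\qquad
\mathfrak a_{\psi^0}\big((F^0)',k'\big)=0\quad\mbox{for all }k\in C_c^\infty(0,1).
\end{equation}
Moreover, $j^0=0$ on $\p\Omega$, and
$\eta(F^0,g^0)+\|\phi^0\|_{C^{4,1/2}}+\|\psi^0-\psi_h\|_{C^{4,1/2}}\le C|Q|$.
\end{prop}

\begin{proof}
For $\psi\in\mathcal B_r$ we have $m_0\ge c$ and $|m_1|+|m_2|\le Cr$. Fix $r$ so small that
$\mathfrak a_\psi$ is uniformly coercive on $H_0^1(0,1)$. Let $f_1\in H_0^1(0,1)$ solve
$\mathfrak a_\psi(f_1,k)=\int_0^1k\,ds$ for all $k\in H_0^1(0,1)$. Then $\|f_1\|_{H^1}\ge c$, and so
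$\int_0^1f_1\,ds=\mathfrak a_\psi(f_1,f_1)\ge c$. The equation
\[
\mu(m_0f_1'+m_1f_1)'=(\mu+\kappa)(m_1f_1'+m_2f_1)-1
\]
has coefficients bounded in $C^{2,1/2}$, so $\|f_1\|_{C^{3,1/2}}\le C$. Put
\[
f=\frac{Qf_1}{\int_0^1f_1\,ds},\qquad F(s)=\int_0^sf,\qquad
\omega=\Delta F(\psi)=f(\psi)j+f'(\psi)|\nabla\psi|^2,\qquad g=-f\,\frac{[\omega]}{[1]}.
\]
Let $\psi^\sharp$ solve $\Delta\psi^\sharp=f(\psi)\omega+g(\psi)$ with $\psi^\sharp=\psi_h$ on
$\p\Omega$. The right-hand side is $O(Q^2)$ in $C^{2,1/2}$. By the Schauder estimate,
$\|\psi^\sharp-\psi_h\|_{C^{4,1/2}}\le CQ^2\le r$ for small $Q_0$.

The set $\mathcal B_r$ is convex and compact in $C^4$, and $\psi\mapsto\psi^\sharp$ is continuous in
this topology. Indeed, convergence of $\psi$ in $C^4$ implies uniform convergence of the $m_i$,
hence of $f$, $f'$ and $g$, and hence of $\psi^\sharp$. Compactness improves the last convergence to
$C^4$. Schauder's theorem gives a fixed point $\psi^0$.

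Let $F^0,g^0$ be the corresponding functions, extended to $\bR$ so that $\eta(F^0,g^0)\le C|Q|$, and
let $\phi^0=F^0(\psi^0)$. The first identity in \eqref{select} is the fixed point equation. The
second follows from $[j^0]=f[\omega]+g[1]=0$, and the third from $\int_0^1k'\,ds=0$. Finally, $f$
and $g$ vanish at $s=0,1$, so $j^0$ vanishes on $\p\Omega$.
\end{proof}

We write $A^0=A_{F^0,g^0}$. We fix a common bound $M_0$ for $\|z^0\|_{H^2}$ and $\|z^\ep\|_{H^2}$,
and take $Q_0$ so small that $\eta(F^0,g^0)\le\eta_0$.

From now on $[\,\cdot\,]$ refers to $\psi^0$. Let $Ph=([h]/[1])(\psi^0)$. This is the orthogonal
projection of $L^2(\Omega)$ onto the functions of $\psi^0$. In the coordinates $(\vartheta,\psi^0)$
we have $\{h,\psi^0\}=\{\vartheta,\psi^0\}\p_\vartheta h$, and $\{\vartheta,\psi^0\}$ is a
nonvanishing $C^3$ function. The quotient $(h-Ph)/\{\vartheta,\psi^0\}$ has mean zero in
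$\vartheta$. Let $Jh$ be its primitive in $\vartheta$, normalized by $PJh=0$. Then
\begin{equation}\label{J}
\{Jh,\psi^0\}=J\{h,\psi^0\}=h-Ph .
\end{equation}
By these formulas, $P$ and $J$ are bounded on $C^n(\overline\Omega)$, $H^n(\Omega)$ and
$H_0^n(\Omega)$ for $n=0,1,2$.

\subsection{Convergence}

Set $\delta=\ep^{3/4}$. We first show that the diffusion of $z^0$ is balanced by an ideal term, up
to an error of size $\delta$.

\begin{lem}\label{lem_W}
For $0<\ep\le2^{-10}$ there is $W=(\chi,\zeta)\in\X$ such that
\begin{gather}
\|\nabla\chi\|_{L^\infty}+\|\zeta\|\le C|Q|,\qquad\ep|W|_2\le C\delta,\label{W1}\\
|S(V;z^0)-\Lambda(V,W;z^0)|\le C\delta|V|_2\qquad\mbox{for all }V\in\X.\label{W2}
\end{gather}
\end{lem}

\begin{proof}
Let $\chi_*=\kappa Jj^0$. Since $Pj^0=0$, we have $\{\chi_*,\psi^0\}=\kappa j^0$. Also
$\|\chi_*\|_{C^2}\le C|Q|$, and $\chi_*$ vanishes on $\p\Omega$ because $j^0$ does. Let
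$h=\mu\Delta\omega^0-\{\chi_*,\omega^0\}$. For $k\in C_c^\infty(0,1)$, \eqref{ibp} and
\eqref{select} give
\[
\int k(\psi^0)h=\int\omega^0\Big((\mu+\kappa)k'(\psi^0)j^0+\mu k''(\psi^0)|\nabla\psi^0|^2\Big)
=\mathfrak a_{\psi^0}\big((F^0)',k'\big)=0 .
\]
Thus $Ph=0$, and $\zeta=Jh$ satisfies $\{\zeta,\psi^0\}=h$ and $\|\zeta\|\le C|Q|$. Using the same
formula for $\Lambda$ although $\chi_*$ need not lie in $H_0^2$, we obtain for
$V=(\alpha,\beta)\in\X$
\[
\Lambda(V,(\chi_*,\zeta);z^0)
=\int\Big(\alpha\big(\{\chi_*,\omega^0\}+\{\zeta,\psi^0\}\big)+\beta\{\chi_*,\psi^0\}\Big)=S(V;z^0).
\]

It remains to restore the non-slip condition. Take a cutoff $\theta(s)$ that equals $1$ within
distance $\sqrt\ep$ of $\{0,1\}$, vanishes beyond distance $2\sqrt\ep$, and satisfies
$|\theta^{(n)}|\le C\ep^{-n/2}$ for $n\le2$. Put $\chi_b=\theta(\psi^0)\chi_*$ and
$\chi=\chi_*-\chi_b$. The support of $\chi_b$ has area $O(\sqrt\ep)$, and on it
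$|\chi_*|+|j^0|\le C|Q|\sqrt\ep$. Since $\{\chi_b,\psi^0\}=\kappa\theta(\psi^0)j^0$, we find
\[
\|\chi_b\|+\|\{\chi_b,\psi^0\}\|\le C\ep^{3/4},\qquad\|\nabla\chi_b\|_{L^\infty}\le C|Q|,\qquad
\|\chi_b\|_{H^2}\le C\ep^{-1/4}.
\]
This proves \eqref{W1}. It also proves \eqref{W2}, because
\[
S(V;z^0)-\Lambda(V,W;z^0)=\int\big(-\chi_b\{\alpha,\omega^0\}+\beta\{\chi_b,\psi^0\}\big).\qedhere
\]
\end{proof}

\begin{prop}\label{prop_conv}
For small $Q_0$ and all $\ep>0$,
\begin{equation}\label{conv2}
\|z^\ep-z^0\|_{H^2}+|A^0[z^\ep]|_2\le C\min\{\delta,|Q|\}.
\end{equation}
\end{prop}

\begin{proof}
Let $e=z^\ep-z^0$ and $X=A^0[z^\ep]=A^0[z^\ep]-A^0[z^0]$. By \eqref{coer}, $|X|_2\le C\|e\|_{H^2}$.
The bound by $C|Q|$ follows from \eqref{H2} and Proposition \ref{prop_ideal}. So we may assume
$\ep\le2^{-10}$. For the steady solution $z^\ep$, \eqref{weak} reads
\begin{equation}\label{steady}
\Lambda(V,X;z^\ep)=\ep S(V;z^\ep),\qquad V\in\X .
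\end{equation}
Taking $V=X$ and $V=W$, and using antisymmetry, we get $S(X;z^\ep)=0$ and
$\Lambda(X,W;z^\ep)=-\ep S(W;z^\ep)$. Together with \eqref{W2}, these identities give
\begin{align*}
S(X;e)=-S(X;z^0)&=-\Lambda(X,W;z^0)+O(\delta|X|_2)\\
&=\ep S(W;z^0)+\ep S(W;e)+\Lambda(X,W;e)+O(\delta|X|_2).
\end{align*}
By \eqref{W2} with $V=W$, we have $\ep|S(W;z^0)|\le C\ep\delta|W|_2\le C\delta^2$. Using
\eqref{coer}, \eqref{tri1} and \eqref{W1}, we arrive at
\[
c_1\|e\|_{H^2}^2\le C\delta^2+C\delta\|e\|_{H^2}+C|Q|\,\|e\|_{H^2}^2 .
\]
For small $Q_0$ this gives $\|e\|_{H^2}\le C\delta$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Global stability and uniqueness}\label{S5}

\subsection{The relative functional}

Let $z(t)$ be any solution and let $t\ge t_0$, so that $z(t)$ is admissible. Put
$\tilde z=z-z^\ep$. Given a profile $(F,g)$, let $f=F'$, let $G$ be a primitive of $g$, and define
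\begin{align*}
\cR=\frac12\|\nabla\tilde z\|^2&+\int\big(F(\psi)-F(\psi^\ep)\big)\tilde\omega
+\int\big(F(\psi)-F(\psi^\ep)-f(\psi^\ep)\tilde\psi\big)\omega^\ep\\
&+\int\big(G(\psi)-G(\psi^\ep)-g(\psi^\ep)\tilde\psi\big).
\end{align*}
The first integral equals
$-\int\big(f(\psi)\nabla\tilde\psi+(f(\psi)-f(\psi^\ep))\nabla\psi^\ep\big)\cdot\nabla\tilde\phi$.
By Taylor's formula and the inequality $\|\tilde\psi\|_{L^4}\le C\|\nabla\tilde\psi\|$, all three
integrals are bounded by $C\eta(F,g)\|\nabla\tilde z\|^2$. After decreasing $\eta_0$, and $Q_0$
accordingly, we have
\begin{equation}\label{equiv}
\tfrac14\|\nabla\tilde z\|^2\le\cR\le\|\nabla\tilde z\|^2\qquad\mbox{if }\eta(F,g)\le\eta_0 .
\end{equation}

Write $A=A_{F,g}$ and $X=(\alpha,\beta)=A[z]-A[z^\ep]\in\X$, that is,
\[
\alpha=\tilde\phi-F(\psi)+F(\psi^\ep),\qquad
\beta=\tilde j-f(\psi)\omega+f(\psi^\ep)\omega^\ep-g(\psi)+g(\psi^\ep).
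\]
Differentiating $\cR$ gives $\frac{d\cR}{dt}=-\int(\alpha\,\p_t\omega+\beta\,\p_t\psi)$. Since
$\Lambda(X,X;z)=0$, \eqref{weak} yields
\[
\frac{d\cR}{dt}=\Lambda(X,A[z^\ep];z)-\ep S(X;z).
\]
On the other hand, \eqref{weak} for $z^\ep$ says that $\Lambda(X,A[z^\ep];z^\ep)=\ep S(X;z^\ep)$.
Subtracting, we obtain the exact identity
\begin{equation}\label{rel}
\frac{d\cR}{dt}+\ep S(X;\tilde z)=\Lambda(X,A[z^\ep];\tilde z).
\end{equation}
By \eqref{coer} and \eqref{tri1}, the right-hand side is at most quadratic in $\tilde z$, however
large $\tilde z$ is. We must make its coefficient a small multiple of $\ep$. The profile $(F^0,g^0)$
and \eqref{conv2} only give $\ep^{3/4}$.

\subsection{Correction of the profile}

\begin{prop}\label{prop_profile}
For $0<\ep\le2^{-10}$ there is a profile $(F,g)$ with $\eta(F,g)\le C(|Q|+\ep^{3/10})$ such that
\begin{equation}\label{small}
|\Lambda(V,A_{F,g}[z^\ep];z)|\le C\ep\big(|Q|+\ep^{1/50}\big)|V|_2\|z\|_{H^2}
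\end{equation}
for all $V\in\X$ and $z\in H^2\times H^2$.
\end{prop}

\begin{proof}
Let $e=z^\ep-z^0$, let $W$ be given by Lemma \ref{lem_W}, and put
\[
Z=(Z_1,Z_2)=A^0[z^\ep]-\ep W\in\X .
\]
By \eqref{conv2} and \eqref{W1}, $|Z|_2\le C\delta$. By \eqref{steady},
\[
\Lambda(V,Z;z^0)=\ep S(V;e)+\ep\big(S(V;z^0)-\Lambda(V,W;z^0)\big)-\Lambda(V,A^0[z^\ep];e).
\]
Since $\ep\le\delta$, it follows from \eqref{conv2}, \eqref{W2} and \eqref{tri1} that
\begin{equation}\label{kernel}
|\Lambda(V,Z;z^0)|\le C\delta^2|V|_2,\qquad V\in\X .
\end{equation}

\emph{Step 1. Up to an error that is small in a weak norm, $Z$ is a change of profile.} Taking
$V=(0,\beta)$ in \eqref{kernel} gives $\|\{Z_1,\psi^0\}\|\le C\delta^2$. Write $PZ_1=k(\psi^0)$ and
$Y_1=Z_1-PZ_1$. By \eqref{J} and the boundedness of $P$ and $J$,
\[
k\in H_0^2(0,1),\qquad\|k\|_{H^2}+\|Y_1\|_{H^2}\le C\delta,\qquad\|Y_1\|\le C\delta^2 .
\]
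Next take $V=(\alpha,0)$. Since
\[
\int\omega^0\{\alpha,Z_1\}=\int k'(\psi^0)\,\omega^0\{\alpha,\psi^0\}-\int Y_1\{\alpha,\omega^0\},
\]
the function $b=Z_2-k'(\psi^0)\omega^0$ satisfies
$|\int b\{\alpha,\psi^0\}|\le C\delta^2\|\alpha\|_{H^2}$. Write $Pb=\gamma(\psi^0)$ and
$Y_2=b-Pb$. For $\alpha=Jh$ with $h\in H_0^2(\Omega)$, we have
$\int b\{\alpha,\psi^0\}=\int b\,(h-Ph)=\int Y_2h$. Hence
\[
\|\gamma\|_{L^2(0,1)}+\|Y_2\|\le C\delta,\qquad\|Y_2\|_{H^{-2}}\le C\delta^2 .
\]
With $Y=(Y_1,Y_2)\in\X$ and Lemma \ref{lem_ineq} i), we have shown that
\begin{equation}\label{split}
Z=N_{k,\gamma}[z^0]+Y,\qquad|Y|_2\le C\delta,\qquad|Y|_1\le C\delta^{3/2}.
\end{equation}

\emph{Step 2. Smoothing.} The functions $k$ and $\gamma$ are too rough to be added to a profile.
Extend them by zero, so that $k\in H^2(\bR)$. Let $\ell=\ep^{3/10}\le\frac18$, and let $\rho_\ell$
be a standard even mollifier supported in $[-\ell,\ell]$. Set
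\[
k_\ell=\rho_\ell*k\big(\tfrac12+(1+8\ell)(\,\cdot\,-\tfrac12)\big),\qquad
\gamma_\ell=\rho_\ell*\gamma .
\]
Then $k_\ell\in C_c^\infty(0,1)$, and
\[
\|k-k_\ell\|_{H^1}\le C\ell\delta,\qquad\|k_\ell\|_{H^2}+\|\gamma_\ell\|_{L^2}\le C\delta,\qquad
\eta(k_\ell,\gamma_\ell)\le C\ell^{-3/2}\delta=C\ep^{3/10}.
\]
If $h\in H_0^1(\Omega)$, then $[h]\in H_0^1(0,1)$ with norm at most $C\|h\|_{H^1}$. Extending $[h]$
by zero, we get
\[
\Big|\int(\gamma-\gamma_\ell)(\psi^0)\,h\Big|
=\Big|\int_\bR\gamma\,\big([h]-\rho_\ell*[h]\big)ds\Big|\le C\ell\delta\|h\|_{H^1}.
\]
Since $\delta^{1/2}\le\ell$, the element $Y_\ell=Y+N_{k-k_\ell,\gamma-\gamma_\ell}[z^0]$ of $\X$
therefore satisfies
\begin{equation}\label{Yl}
|Y_\ell|_1+\ell|Y_\ell|_2\le C\ell\delta .
\end{equation}

\emph{Step 3.} Let $F=F^0+k_\ell$ and $g=g^0+\gamma_\ell$. This is a profile, and $\eta(F,g)$ obeys
the stated bound. By \eqref{split},
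\[
A_{F,g}[z^\ep]=A^0[z^\ep]-N_{k_\ell,\gamma_\ell}[z^\ep]
=\ep W+Y_\ell+\big(N_{k_\ell,\gamma_\ell}[z^0]-N_{k_\ell,\gamma_\ell}[z^\ep]\big).
\]
We estimate the contribution of each term to \eqref{small}, omitting the factor
$C|V|_2\|z\|_{H^2}$. The first term contributes $\ep|Q|$, by \eqref{tri1} and \eqref{W1}. The second
contributes $\ell^{9/10}\delta=\ep^{1+1/50}$, by \eqref{tri2} and \eqref{Yl}. The third contributes
$\ep^{3/10}\delta=\ep^{1+1/20}$, by \eqref{tri1}, \eqref{lip} and \eqref{conv2}. This proves
\eqref{small}.
\end{proof}

\subsection{Proof of Theorem \ref{Th2}}

We claim that, for small $Q_0$ and every $\ep>0$, there is a profile with $\eta(F,g)\le\eta_0$ for
which the right-hand side of \eqref{rel} satisfies
\begin{equation}\label{final}
|\Lambda(X,A[z^\ep];\tilde z)|\le\tfrac12c_1\ep\|\tilde z\|_{H^2}^2 .
\end{equation}
By Proposition \ref{prop_profile} and \eqref{coer}, there are $\ep_0,Q_1>0$, depending only on
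$\Omega,\mu,\kappa$, such that this holds when $\ep\le\ep_0$ and $|Q|\le Q_1$. For $\ep>\ep_0$ we
use the profile $(F^0,g^0)$. By \eqref{tri1}, \eqref{coer} and \eqref{conv2}, the left-hand side of
\eqref{final} is then at most $C|Q|\|\tilde z\|_{H^2}^2$. So it suffices to require
$Q_0\le\min\{Q_1,c_1\ep_0/(2C)\}$.

Combining \eqref{rel}, \eqref{coer}, \eqref{final} and \eqref{equiv}, we find
\[
\frac{d\cR}{dt}\le-\tfrac12c_1\ep\|\tilde z\|_{H^2}^2\le-\tfrac12c_1\ep\,\cR,\qquad t\ge t_0 .
\]
By \eqref{equiv}, this gives \eqref{decay} with $c=c_1/4$. Applying \eqref{decay} to a second steady
solution shows that it equals $z^\ep$. This proves i). Part ii) follows from Propositions
\ref{prop_ideal} and \ref{prop_conv}, with $(\bu^0,\bH^0)=(\nabla^\perp\phi^0,\nabla^\perp\psi^0)$.
\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix
\section{Some inequalities}

\begin{proof}[Proof of Lemma \ref{lem_ineq}]
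i) This follows from the interpolation identity $[H_0^2,L^2]_{1/2}=H_0^1$ and its dual
$[L^2,H^{-2}]_{1/2}=H^{-1}$, which hold in a smooth bounded domain \cite[Chapter 1]{LM}.

ii) The estimate \eqref{tri1} follows from H\"older's inequality and $H^1\subset L^4$. For
\eqref{tri2}, let $r=20/9$, so that $\frac1r+\frac1{20}=\frac12$. The Gagliardo--Nirenberg
inequality gives
\begin{equation}\label{GN}
\|h\|_{L^r}\le C\|h\|^{9/10}\|h\|_{H^1}^{1/10}\le C\ell^{-1/10}\big(\|h\|+\ell\|h\|_{H^1}\big).
\end{equation}
With $h=\nabla\chi$ and the embedding $H^1\subset L^{20}$, this bounds the terms
$\int\omega\{\alpha,\chi\}$ and $\int\beta\{\chi,\psi\}$.

For the remaining term, normalize $\|\alpha\|_{H^2}=\|\psi\|_{H^2}=1$. Write
$\nabla\psi=\mathbf a+\mathbf b$, where $\mathbf a$ is the mollification at scale $\ell$ of an $H^1$
extension of $\nabla\psi$. By Young's inequality and \eqref{GN},
\[
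\|\mathbf a\|_{L^\infty}+\|\nabla\mathbf a\|_{L^r}\le C\ell^{-1/10},\qquad
\|\mathbf b\|_{L^r}\le C\ell^{9/10}.
\]
Since $\nabla\alpha\in H_0^1\subset L^{20}$, the product $\nabla^\perp\alpha\cdot\mathbf a$ belongs to
$H_0^1$ with norm at most $C\ell^{-1/10}$, and $\|\nabla^\perp\alpha\cdot\mathbf b\|\le C\ell^{9/10}$.
Thus
\[
\Big|\int\zeta\{\alpha,\psi\}\Big|\le C\ell^{-1/10}\big(\|\zeta\|_{H^{-1}}+\ell\|\zeta\|\big),
\]
and \eqref{tri2} follows.

iii) Let $f=F'$, $\tilde z=z-\bar z$ and $h=F(\psi)-F(\bar\psi)$. Both $h$ and $\nabla h$ vanish on
$\p\Omega$, and
\begin{align*}
\nabla^2h={}&f(\psi)\nabla^2\tilde\psi+\big(f(\psi)-f(\bar\psi)\big)\nabla^2\bar\psi
+\big(f'(\psi)-f'(\bar\psi)\big)\nabla\bar\psi\otimes\nabla\bar\psi\\
&+f'(\psi)\big(\nabla\tilde\psi\otimes\nabla\bar\psi+\nabla\bar\psi\otimes\nabla\tilde\psi\big)
+f'(\psi)\nabla\tilde\psi\otimes\nabla\tilde\psi .
\end{align*}
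Since $H^2\subset L^\infty\cap W^{1,4}$, every term but the last is bounded in $L^2$ by
$C(M_0)\eta(F,g)\|\tilde\psi\|_{H^2}$. The last term obeys the same bound, because
$|\tilde\psi|\le3$ and
\[
\|\nabla\tilde\psi\|_{L^4}^2\le C\|\tilde\psi\|_{L^\infty}\|\tilde\psi\|_{H^2}.
\]
The second component of $N_{F,g}[z]-N_{F,g}[\bar z]$ is
$f(\psi)\tilde\omega+(f(\psi)-f(\bar\psi))\bar\omega+g(\psi)-g(\bar\psi)$. Its $L^2$ norm is at most
$\eta(F,g)\big(\|\tilde\omega\|+\|\tilde\psi\|_{L^\infty}\|\bar\omega\|+\|\tilde\psi\|\big)$. This
proves \eqref{lip}.
\end{proof}

\end{document}
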